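\documentclass[a4paper,11pt]{article}
\usepackage[textwidth=16cm,textheight=24cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\newcommand{\RR}{\mathbb{R}}\newcommand{\CC}{\mathbb{C}}\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}\newcommand{\Hh}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}\newcommand{\one}{\mathbf{1}}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}
\DeclareMathOperator{\Var}{Var}
\theoremstyle{plain}\newtheorem{theorem}{Theorem}\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}\newtheorem{assumption}{Assumption}
\theoremstyle{remark}\newtheorem{remark}{Remark}

\title{On convergence rates in the statistical Calder\'on problem:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

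\begin{document}
\maketitle

\begin{abstract}
The problem of estimating a conductivity $\gamma$ on a smooth bounded domain in $\RR^d$, $d\ge2$, from its Dirichlet-to-Neumann map observed in Gaussian white noise of size $\eps$, is revisited. Abraham and Nickl showed that the posterior mean of a rescaled Gaussian prior recovers $\gamma$ uniformly at a rate $\log(1/\eps)^{-\delta}$. A short proof of their theorem is given, under the same hypotheses. One rapidly decreasing array bounds the matrix entries of the signal for all conductivities at once. The log-likelihood therefore lies between two quadratics, and the conclusion can be read off from Bayes' formula, with no tests, low rank approximations or entropy bounds. The accompanying minimax lower bound is obtained, with a better exponent, from an explicit pair of conductivities.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a bounded domain $D\subset\RR^d$, $d\ge2$, with smooth boundary. For $m\in(0,1)$ and a domain $D'$ with $\bar D'\subset D$, we work with the classes of bounded continuous conductivities
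\begin{align*}
\Gamma_{m,D'}&=\{\gamma:\ \gamma\ge m \text{ on } D,\ \gamma=1\text{ on }D\setminus D'\},\\
\Gamma^\alpha_{m,D'}(M)&=\{\gamma\in\Gamma_{m,D'}:\ \norm{\gamma}_{H^\alpha(D)}\le M\}.
\end{align*}
Given $f\in H^{1/2}(\partial D)$, let $u_{\gamma,f}\in H^1(D)$ be the weak solution of
\[\nabla\cdot(\gamma\nabla u)=0\ \text{ in }D,\qquad u=f\ \text{ on }\partial D.\]
The \emph{Dirichlet-to-Neumann map} $\Lambda_\gamma:f\mapsto\gamma\,\partial_\nu u_{\gamma,f}$, from $H^{1/2}(\partial D)$ to $H^{-1/2}(\partial D)$, is given by
\begin{equation}\label{eq:DN}
\ip{\Lambda_\gamma f,g}=\int_D\gamma\,\nabla u_{\gamma,f}\cdot\nabla G\qquad\text{for any $G\in H^1(D)$ with trace $g$},
\end{equation}
where $\ip{\cdot,\cdot}$ is the bilinear $L^2(\partial D)$ pairing. It is symmetric and vanishes on constants.

Calder\'on \cite{C80} asked whether $\Lambda_\gamma$ determines $\gamma$. For regular conductivities it does, by work of Sylvester and Uhlmann \cite{SU87} when $d\ge3$ and of Nachman \cite{N96} when $d=2$. The inverse map has a logarithmic modulus of continuity \cite{A88,NS10,BIY15}, and Mandache \cite{M01} showed that the logarithm cannot be avoided. Abraham and Nickl \cite{AN} established the statistical counterparts of these facts. Write $P^\gamma_\eps$ for the law of an observation $Y$ of $\Lambda_\gamma$ in white noise of size $\eps$; the model, which involves a fixed parameter $r\in\RR$, is recalled in Section~\ref{sec:model}. Their main theorem is the following. (Theorems 1 to 3 are numbered as in \cite{AN}.)

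\begin{theorem}\label{thm:upper}
Let $\alpha>3+d$ be an integer, $m_0\in(0,1)$, $M>1$, and let $D_0$ be a domain with $\bar D_0\subset D$. There are a measurable estimator $\hat\gamma=\hat\gamma_\eps(Y)$ and positive constants $\delta=\delta(d,\alpha)$ and $C=C(\alpha,M,m_0,D,D_0,r)$ such that
\[\sup_{\gamma\in\Gamma^\alpha_{m_0,D_0}(M)}P^\gamma_\eps\big(\norm{\hat\gamma-\gamma}_\infty>C\log(1/\eps)^{-\delta}\big)\to0\quad\text{as }\eps\to0.\]
\end{theorem}

In its full form, Theorem~\ref{thm:bayes} below, their result says that a Gaussian process prior has a posterior which contracts at this rate, and that $\hat\gamma$ can be built from the posterior mean. Our aim is a simple proof of both statements. The lemma on which it rests also yields the lower bound of \cite{AN}, which is proved there for $\delta'>\alpha(2d-1)/d$ and large $M$.

\begin{theorem}\label{thm:lower}
Let $D$ and $D_0$ be the balls about the origin of radii $1$ and $1/2$. Let $\alpha>2$ be an integer, $m_0\in(0,1)$ and $M>\norm{1}_{H^\alpha(D)}$. There is $c>0$ such that for every $\delta'\ge\alpha-(d-1)/2$ and all small $\eps$,
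\[\inf_{\tilde\gamma}\sup_{\gamma\in\Gamma^\alpha_{m_0,D_0}(M)}P^\gamma_\eps\big(\norm{\tilde\gamma-\gamma}_\infty>c\log(1/\eps)^{-\delta'}\big)>1/4,\]
the infimum being over all measurable estimators $\tilde\gamma(Y)$.
\end{theorem}

The proof of Theorem~\ref{thm:bayes} in \cite{AN} follows Monard, Nickl and Paternain \cite{MNP}, whose testing approach has since become the standard one for non-linear inverse problems \cite{N23}. It approximates the signal by operators of low rank, builds exponentially powerful tests from these, and bounds the prior mass of small balls by metric entropy and the Li--Linde theorem \cite{LL99}. Regularity of the posterior, its contraction and the convergence of its mean are then treated in turn. We replace this scheme by a single pointwise bound on the posterior density, inequality \eqref{eq:density}.

The closest precedent for avoiding tests is Vollmer \cite{V13}, who bounds the noise term of the likelihood directly and then applies a stability estimate. What makes such an argument very short here is that the bound holds uniformly over the whole unbounded parameter space. Entrywise decay of $\Lambda_\gamma-\Lambda_1$ goes back to Mandache \cite{M01}. A product bound like \eqref{eq:product}, with a constant depending on $\sup\gamma$, is used by Sarieddine and Jimenez \cite{SJ26}, and Bohr \cite{B22} bounds the derivative of $\gamma\mapsto\Lambda_\gamma$ independently of $\sup\gamma$. Abhishek, Arya and Gupta \cite{AAG26} obtain contraction for a different posterior, which arises from a conjugate prior on the operator itself.

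\medskip
Sections~\ref{sec:model} and~\ref{sec:bayes} describe the observations and the prior, Section~\ref{sec:remarks} collects some remarks, and the proofs occupy Section~\ref{sec:proofs}. No result of \cite{AN} is used. The classical stability estimate is quoted from the literature in \cite{AN}, and could be quoted here too; so that only textbook facts are assumed, we prove it in Appendix~\ref{app}.

\section{Noise model}\label{sec:model}

Let $(\phi_j)_{j\ge0}$ be a real orthonormal basis of $L^2(\partial D)$ with $\phi_0$ constant and $-\Delta_{\partial D}\phi_j=\lambda_j\phi_j$, the eigenvalues being listed in increasing order. By Weyl's law, $1+\lambda_j\asymp j^{2/(d-1)}$ for $j\ge1$. The functions $(1+\lambda_j)^{-s/2}\phi_j$ form an orthonormal basis of $H^s(\partial D)$. Fix $r\in\RR$ and put
\[t_{jk}(\gamma)=(1+\lambda_j)^{-r/2}\ip{(\Lambda_\gamma-\Lambda_1)\phi_j,\phi_k},\qquad j,k\ge1.\]
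These are the coordinates of $\Lambda_\gamma-\Lambda_1$ in the space $\HH_r$ of Hilbert--Schmidt operators from $H^r(\partial D)$ to $L^2(\partial D)$ (modulo constants), so that
\[\norm{\Lambda_\gamma-\Lambda_{\gamma'}}_{\HH_r}^2=\sum_{j,k}\big(t_{jk}(\gamma)-t_{jk}(\gamma')\big)^2.\]
The data in \cite{AN} are $Y=\Lambda_\gamma-\Lambda_1+\eps\mathbb W$, with $\mathbb W$ a white noise on $\HH_r$. In coordinates, $P^\gamma_\eps$ is the law of
\[Y_{jk}=t_{jk}(\gamma)+\eps g_{jk},\qquad j,k\ge1,\qquad g_{jk}\text{ independent }N(0,1),\]
and the log-likelihood with respect to $P^1_\eps$ is
\begin{equation}\label{eq:ell}
\ell(\gamma)=\eps^{-2}\sum_{j,k}\big(Y_{jk}t_{jk}(\gamma)-\tfrac12t_{jk}(\gamma)^2\big).
\end{equation}
By Lemma~\ref{lem:forward} below, almost surely this series converges uniformly on $\Gamma_{m,D'}$, to a bounded function that is continuous for $\norm{\cdot}_\infty$. We take $\eps<1$ throughout.

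\section{The Bayesian form of the theorem}\label{sec:bayes}

\subsection{The prior}

We use exactly the priors of \cite{AN}.

\begin{assumption}\label{ass}
The integers $\alpha,\beta$ satisfy $\alpha>\beta>2+d/2$. The base prior $\Pi'$ is a centred Gaussian Borel measure on the space $C_u(D)$ of uniformly continuous functions, $\Pi'(H^\beta(D))=1$, and the reproducing kernel Hilbert space $\Hh$ of $\Pi'$ embeds continuously in $H^\alpha(D)$.
\end{assumption}

Given $m_0$ and $D_0$, fix $m_1\in(0,m_0)$, a domain $D_1$ with $\bar D_0\subset D_1$ and $\bar D_1\subset D$, and a cutoff $\zeta\in C_c^\infty(D_1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $D_0$. Fix also a smooth bijection $\Phi:\RR\to(m_1,\infty)$ with $\Phi(0)=1$, $\Phi'>0$, and bounded derivatives of all positive orders. The prior $\Pi$ is the law of
\[\theta=N^{-1/2}\zeta\theta',\qquad\theta'\sim\Pi',\qquad N=\eps^{-2d/(\alpha+d)}.\]
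The conductivity attached to $\theta$ is $\Phi\circ\theta\in\Gamma_{m_1,D_1}$, and the posterior is
\[d\Pi(\theta\mid Y)\propto e^{\ell(\Phi\circ\theta)}\,d\Pi(\theta).\]
Since $\ell$ is bounded, the posterior mean $E^\Pi[\theta\mid Y]$ exists as a Bochner integral in $C_u(D)$.

\subsection{Contraction of the posterior}

\begin{theorem}\label{thm:bayes}
Grant Assumption~\ref{ass} and let $M>0$. There are $\delta=\delta(d,\beta)>0$ and $C>0$ such that the following holds for all small $\eps$, uniformly over the conductivities $\gamma_0=\Phi\circ\theta_0\in\Gamma_{m_0,D_0}$ with $\norm{\theta_0}_\Hh\le M$. With $P^{\gamma_0}_\eps$-probability at least $1-CN^{-1/2}$,
\begin{align}
\Pi\big(\norm{\theta-\theta_0}_\infty>C\log(1/\eps)^{-\delta}\mid Y\big)&\le e^{-N},\label{eq:contract}\\
\norm[\big]{E^\Pi[\theta\mid Y]-\theta_0}_\infty&\le C\log(1/\eps)^{-\delta}+e^{-N}.\label{eq:mean}
\end{align}
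In particular, for any $K>C$, the probability that $\norm{E^\Pi[\theta\mid Y]-\theta_0}_\infty$ exceeds $K\log(1/\eps)^{-\delta}$ tends to zero uniformly in $\gamma_0$.
\end{theorem}

The constant $C$ depends only on $M$, $r$, $D$ and the fixed ingredients of the prior. After halving $\delta$ one may replace it by $1$ in \eqref{eq:contract} and \eqref{eq:mean}.

As observed in \cite{AN}, Theorem~\ref{thm:bayes} contains Theorem~\ref{thm:upper}. To see this, let $(e_k)_{k\ge1}$ be the real trigonometric orthonormal basis of an open cube $Q\supset\bar D$, ordered by size of frequency. If $\alpha>3+d$ there is an integer $\beta$ with $2+d/2<\beta<\alpha-d/2$. For independent standard normal $g_k$, the law of $\sum_kk^{-\alpha/d}g_ke_k|_D$ then satisfies Assumption~\ref{ass}, with $\Hh=H^\alpha(D)$ up to equivalence of norms. Recall that
\begin{equation}\label{eq:compose}
\text{composition with a smooth function preserves bounded subsets of $H^s(D)$, for $s>d/2$.}
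\end{equation}
As $\Phi^{-1}$ is smooth on $[m_0,\infty)$, the functions $\Phi^{-1}\circ\gamma_0$, $\gamma_0\in\Gamma^\alpha_{m_0,D_0}(M)$, are bounded in $\Hh$. As $\Phi$ is Lipschitz, $\hat\gamma=\Phi\circ E^\Pi[\theta\mid Y]$ has the property required in Theorem~\ref{thm:upper}. This estimator does not depend on $M$.

\section{Concluding remarks}\label{sec:remarks}

\begin{remark}[Known $M$]
Theorem~\ref{thm:upper} as stated allows $\hat\gamma$ to depend on $M$. It then has a proof of a few lines with no prior at all, which we give in Section~\ref{sec:upper}.
\end{remark}

\begin{remark}[The exponent]
The value of $\delta$ in Theorems~\ref{thm:upper} and~\ref{thm:bayes} is that of the stability estimate, Lemma~\ref{lem:inverse}. As in \cite{AN}, the statistical argument loses nothing, so a sharper stability exponent carries over unchanged. We do not determine the optimal one.
\end{remark}

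\begin{remark}[Discrete measurements]
In \cite[Appendix D]{AN}, Theorems~\ref{thm:upper} and~\ref{thm:lower} are transferred to electrode data by a comparison of experiments. That step uses only the statements of the theorems, and we do not revisit it.
\end{remark}

\section{Proofs}\label{sec:proofs}

The letters $C,c$ denote positive constants which may change from line to line. They never depend on $\eps$ or on the choice of conductivities within the classes considered.

\subsection{Forward and inverse estimates}

The following lemma carries the whole argument. No upper bound on the conductivities is needed.

\begin{lemma}\label{lem:forward}
There are numbers $a_{jk}\ge0$, depending only on $m,D,D',r$ and satisfying $a_{jk}=O((jk)^{-n})$ for every $n$, such that for all $\gamma,\gamma'\in\Gamma_{m,D'}$,
\[\abs{t_{jk}(\gamma)-t_{jk}(\gamma')}\le a_{jk}\min(1,\norm{\gamma-\gamma'}_\infty).\]
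In particular $\abs{t_{jk}(\gamma)}\le a_{jk}$ and $\norm{\Lambda_\gamma-\Lambda_{\gamma'}}_{\HH_r}\le C\norm{\gamma-\gamma'}_\infty$.
\end{lemma}

\begin{proof}
Equip the real space $H^1_0(D)$ with the inner product $[v,w]=\int_D\nabla v\cdot\nabla w$, and define a self-adjoint operator on it by $[A_\gamma v,w]=\int_D\gamma\nabla v\cdot\nabla w$. We have $0\le A_\gamma^{-1}\le1/m$ and $A_\gamma^{-1}-A_{\gamma'}^{-1}=A_\gamma^{-1}(A_{\gamma'}-A_\gamma)A_{\gamma'}^{-1}$, whence
\[\norm{A_\gamma^{-1}-A_{\gamma'}^{-1}}\le m^{-2}\min(1,\norm{\gamma-\gamma'}_\infty).\]
Take $\chi\in C_c^\infty(D)$ equal to $1$ on $D'$, and split the harmonic extension $h_j$ of $\phi_j$ into $v_j=\chi h_j$ and $F_j=(1-\chi)h_j$. Since $F_j=0$ on $D'$, we have $\gamma\nabla F_j=\nabla F_j$. Since $h_j$ is harmonic, it follows that
\[\int_D\gamma\nabla F_j\cdot\nabla w=-[v_j,w]\qquad\text{for all }w\in H^1_0(D).\]
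Thus $u_{\gamma,\phi_j}=F_j+A_\gamma^{-1}v_j$, and \eqref{eq:DN} with $G=F_k$ gives
\[\ip{\Lambda_\gamma\phi_j,\phi_k}=\int_D\nabla F_j\cdot\nabla F_k-[A_\gamma^{-1}v_j,v_k].\]
The first term does not involve $\gamma$, so the asserted inequality holds with
\begin{equation}\label{eq:product}
a_{jk}=m^{-2}(1+\lambda_j)^{-r/2}\norm{\nabla v_j}_{L^2(D)}\norm{\nabla v_k}_{L^2(D)}.
\end{equation}
Finally, the Poisson kernel $\mathcal P(x,y)$ is smooth on $D\times\partial D$, and for every $n$
\[h_j(x)=\ip{\mathcal P(x,\cdot),\phi_j}=(1+\lambda_j)^{-n}\ip{(1-\Delta_{\partial D})^n\mathcal P(x,\cdot),\phi_j}.\]
Hence $h_j$ and $\nabla h_j$ are $O((1+\lambda_j)^{-n})$ on the support of $\chi$, and Weyl's law gives the decay of $a_{jk}$.
\end{proof}

Let $\norm{\cdot}_*$ be the operator norm from $H^{1/2}(\partial D)$ to $H^{-1/2}(\partial D)$. It is dominated by the corresponding Hilbert--Schmidt norm. Writing $s_{jk}=t_{jk}(\gamma)-t_{jk}(\gamma')$, we get from the lemma and the Cauchy--Schwarz inequality
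\begin{equation}\label{eq:norms}
\norm{\Lambda_\gamma-\Lambda_{\gamma'}}_*^2\le\sum_{j,k}(1+\lambda_j)^rs_{jk}^2\le\sum_{j,k}(1+\lambda_j)^ra_{jk}\abs{s_{jk}}\le C\norm{\Lambda_\gamma-\Lambda_{\gamma'}}_{\HH_r}.
\end{equation}
In view of \eqref{eq:norms}, the next lemma is the classical logarithmic stability estimate. It is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:inverse}
Let $\beta>2+d/2$ be an integer. There are $\delta=\delta(d,\beta)>0$, and $C,t_0>0$ depending only on $\beta,M,m,D,D',r$, such that for $\gamma,\gamma'\in\Gamma^\beta_{m,D'}(M)$ and $0<t\le t_0$,
\[\norm{\Lambda_\gamma-\Lambda_{\gamma'}}_{\HH_r}\le t\quad\Longrightarrow\quad\norm{\gamma-\gamma'}_\infty\le C\log(1/t)^{-\delta}.\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

We use a minimum distance estimator, or quasi-solution in the sense of Ivanov \cite{I62}. Take $a_{jk}$ from Lemma~\ref{lem:forward} for $\Gamma_{m_0,D_0}$ and let
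\[L(\gamma')=\sum_{j,k}a_{jk}\abs{Y_{jk}-t_{jk}(\gamma')}.\]
Almost surely $L$ is finite and continuous in $\gamma'$. Fix a $\norm{\cdot}_\infty$-dense sequence $(\gamma_n)$ in $\Gamma^\alpha_{m_0,D_0}(M)\subset C(\bar D)$, and let $\hat\gamma$ be its first term with $L(\hat\gamma)\le\inf_nL(\gamma_n)+\eps$. This is a measurable function of $Y$. If $\gamma$ is the true conductivity, then
\[\norm{\Lambda_{\hat\gamma}-\Lambda_\gamma}_{\HH_r}^2\le\sum_{j,k}a_{jk}\abs{t_{jk}(\hat\gamma)-t_{jk}(\gamma)}\le L(\hat\gamma)+L(\gamma)\le\eps\Big(1+2\sum_{j,k}a_{jk}\abs{g_{jk}}\Big).\]
By Markov's inequality, the right side is at most $\eps^{1/2}$ with probability at least $1-C\eps^{1/2}$. Now apply Lemma~\ref{lem:inverse} with $\beta=\alpha$ and $t=\eps^{1/4}$.\qed

\subsection{Likelihood and prior mass bounds}

In this subsection and the next we are in the setting of Theorem~\ref{thm:bayes}, and $a_{jk}$ refers to $\Gamma_{m_1,D_1}$. Put
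\[\rho(\theta)=\eps^{-1}\norm{\Lambda_{\Phi\circ\theta}-\Lambda_{\gamma_0}}_{\HH_r}.\]

\begin{lemma}\label{lem:lik}
With $P^{\gamma_0}_\eps$-probability at least $1-CN^{-1/2}$, simultaneously for all $\theta\in C_u(D)$ vanishing outside $D_1$,
\begin{equation}\label{eq:sandwich}
-\tfrac34\rho(\theta)^2-N\le\ell(\Phi\circ\theta)-\ell(\gamma_0)\le-\tfrac14\rho(\theta)^2+N.
\end{equation}
\end{lemma}

\begin{proof}
Let $x_{jk}=(t_{jk}(\Phi\circ\theta)-t_{jk}(\gamma_0))/\eps$, so that $\sum x_{jk}^2=\rho(\theta)^2$ and $\abs{x_{jk}}\le a_{jk}/\eps$. By \eqref{eq:ell}, the middle term of \eqref{eq:sandwich} equals $\sum g_{jk}x_{jk}-\rho(\theta)^2/2$. Since $\abs{gx}\le x^2/4+g^2$,
\[\sum_{j,k}\abs{g_{jk}x_{jk}}\le\tfrac14\rho(\theta)^2+Z,\qquad Z=\sum_{j,k}\min\big(g_{jk}^2,\ \abs{g_{jk}}a_{jk}/\eps\big).\]
The variable $Z$ does not depend on $\theta$. With $p=d/(\alpha+d)\in(0,1)$,
\[EZ\le\sum_{j,k}\min(1,a_{jk}/\eps)\le\eps^{-p}\sum_{j,k}a_{jk}^p=C\sqrt N,\]
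so that $\Pr(Z>N)\le CN^{-1/2}$.
\end{proof}

We need three classical facts about Gaussian measures.
\begin{itemize}
\item[(i)] (Cameron--Martin; \cite[Corollary 2.6.18]{GN16}.) For $h\in\Hh$ and any symmetric Borel set $S$, $\Pi'(S+h)\ge e^{-\norm{h}_\Hh^2/2}\,\Pi'(S)$.
\item[(ii)] (\v Sid\'ak \cite{S67}.) For a sequence of centred jointly Gaussian variables $X_k$ and numbers $b_k>0$, $\Pr(\abs{X_k}\le b_k\text{ for all }k)\ge\prod_k\Pr(\abs{X_k}\le b_k)$.
\item[(iii)] (Fernique; \cite[Theorem 2.1.20]{GN16}.) Since $\norm{\theta'}_{H^\beta}<\infty$ almost surely, $E\exp(c\norm{\theta'}_{H^\beta}^2)<\infty$ for some $c>0$.
\end{itemize}
Applying (ii) to the coefficients of a series is a familiar way to bound small ball probabilities (see \cite{LS01}). It suffices here because the forward map is Lipschitz; in \cite{AN} it is only shown to be H\"older continuous of order $1/2$.

\begin{lemma}\label{lem:prior}
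$\Pi\big(\norm{\theta-\theta_0}_\infty\le C\eps\sqrt N\big)\ge e^{-CN}$.
\end{lemma}

\begin{proof}
Let $X=\zeta\theta'$. As $\theta_0$ vanishes outside $D_0$, we have $\sqrt N(\theta-\theta_0)=\zeta(\theta'-\sqrt N\theta_0)$. By (i) with $h=\sqrt N\theta_0$, it is enough to show that
\[\Pr(\norm{X}_\infty\le C\eps N)\ge e^{-CN}.\]
Write $\eps=N^{-s}$, where $s=(\alpha+d)/(2d)$. If $s\le1$ then $\eps N\ge1$, and the probability exceeds $1/2$ for large $C$. So let $s>1$, and let $X_k=\int Xe_k$ be the Fourier coefficients of $X$ on the cube $Q$. Multiplication by $\zeta$ maps $\Hh$ boundedly into the periodic space $H^\alpha(Q)$, hence
\[(\Var X_k)^{1/2}=\sup_{\norm{f}_\Hh\le1}\abs[\Big]{\int\zeta fe_k}\le Ck^{-\alpha/d}=Ck^{1-2s}.\]
Let $b_k=\max(k,N)^{-s}$. If $\abs{X_k}\le b_k$ for all $k$, then $\norm{X}_\infty\le C\sum_kb_k\le CN^{1-s}=C\eps N$. By (ii), and since $k^{2s-1}\ge k^s$, this event has probability at least
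\[\prod_{k\le N}\Pr\big(\abs g\le c(k/N)^s\big)\prod_{k>N}\Pr\big(\abs g\le ck^{s-1}\big),\qquad g\sim N(0,1).\]
The second product is bounded below by a positive constant, as $s>1$. The first is at least $\prod_{k\le N}c(k/N)^s\ge e^{-CN}$, because $n!/N^n\ge e^{-N}$ for every $n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bayes}}

We work on the event where \eqref{eq:sandwich} holds. On the ball of Lemma~\ref{lem:prior} we have $\rho(\theta)^2\le CN$, by Lemma~\ref{lem:forward} and because $\Phi$ is Lipschitz. The lower bound in \eqref{eq:sandwich} therefore gives $\int e^{\ell(\Phi\circ\theta)-\ell(\gamma_0)}d\Pi(\theta)\ge e^{-CN}$. Together with the upper bound this yields, for a constant $C_1$,
\begin{equation}\label{eq:density}
\frac{d\Pi(\cdot\mid Y)}{d\Pi}(\theta)\le\exp\big(C_1N-\tfrac14\rho(\theta)^2\big).
\end{equation}
Under the prior, $\sqrt N\norm{\theta}_{H^\beta}\le C\norm{\theta'}_{H^\beta}$ and $\norm{\theta-\theta_0}_\infty\le C(1+\norm{\theta'}_{H^\beta})$. So by (iii) there are constants $c_1\in(0,1/4]$ and $C_2$ with
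\[\int(1+\norm{\theta-\theta_0}_\infty)\exp\big(c_1N\norm{\theta}_{H^\beta}^2\big)\,d\Pi(\theta)\le C_2.\]
For a constant $R$, let
\[\mathcal G=\big\{\theta:\ \rho(\theta)\le R\sqrt N,\ \norm{\theta}_{H^\beta}\le R\big\}.\]
Outside $\mathcal G$ we have $\rho(\theta)^2/4+c_1N\norm{\theta}_{H^\beta}^2\ge c_1R^2N$. Hence \eqref{eq:density} gives, once $R$ is fixed large enough,
\begin{equation}\label{eq:tail}
\int_{\mathcal G^c}(1+\norm{\theta-\theta_0}_\infty)\,d\Pi(\theta\mid Y)\le C_2e^{(C_1-c_1R^2)N}\le e^{-N}.
\end{equation}
For $\theta\in\mathcal G$, both $\theta$ and $\theta_0$ lie in a fixed ball of $H^\beta(D)$. They thus take values in a fixed compact interval, on which $\Phi'\ge c$, and by \eqref{eq:compose} both $\Phi\circ\theta$ and $\gamma_0$ lie in a fixed class $\Gamma^\beta_{m_1,D_1}(M')$. Lemma~\ref{lem:inverse} with $t=R\eps\sqrt N=R\eps^{\alpha/(\alpha+d)}$ shows that, for small $\eps$,
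\[\norm{\theta-\theta_0}_\infty\le C\norm{\Phi\circ\theta-\gamma_0}_\infty\le C\log(1/\eps)^{-\delta}\qquad\text{on }\mathcal G.\]
With \eqref{eq:tail}, this proves \eqref{eq:contract}. It also bounds $E^\Pi[\norm{\theta-\theta_0}_\infty\mid Y]$ by $C\log(1/\eps)^{-\delta}+e^{-N}$, which proves \eqref{eq:mean}.\qed

\subsection{Proof of the lower bound, Theorem~\ref{thm:lower}}

As in \cite{AN} we compare two conductivities. There they are supplied by Mandache's counting argument; here they are a ring of $n$ bumps and the same ring turned through half a step. Explicit examples of instability based on a high angular frequency appear in \cite{M01} for complex potentials and in \cite{AR01} for cavities.

Let $R_t$ be the rotation through the angle $t$ in the first two coordinates. Let $b\ge0$ be a smooth radial function supported in the unit ball, with $b(0)=1$. Put $x_l=R_{2\pi l/n}(1/4,0,\dots,0)$ and
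\[\gamma_0(x)=1+A\sum_{l=1}^nb\big(8n(x-x_l)\big),\qquad\gamma_1=\gamma_0\circ R_{\pi/n},\qquad A=c_0n^{(d-1)/2-\alpha}.\]
The $2n$ bumps have disjoint supports in $D_0$. So $\norm{\gamma_0-\gamma_1}_\infty\ge A$ and $\norm{\gamma_i-1}_{H^\alpha}^2\le CA^2n^{1+2\alpha-d}=Cc_0^2$. For small $c_0$, both conductivities belong to $\Gamma^\alpha_{m_0,D_0}(M)$.

On the ball, $h_j$ is a homogeneous harmonic polynomial, of degree $p_j$ say. The function
\[t\mapsto\ip{\Lambda_{\gamma_0\circ R_t}\phi_j,\phi_k}=\ip{\Lambda_{\gamma_0}(\phi_j\circ R_{-t}),\phi_k\circ R_{-t}}\]
has period $2\pi/n$ by the first expression, and is a trigonometric polynomial of degree at most $p_j+p_k$ by the second. If $p_j+p_k<n$ it is therefore constant, and $t_{jk}(\gamma_0)=t_{jk}(\gamma_1)$.

For the other entries use \eqref{eq:product}, with $\chi$ supported in $\{\abs x\le3/4\}$. By homogeneity,
\[\norm{\nabla v_j}_{L^2}\le C(3/4)^{p_j}\norm{h_j}_{H^1(D)}\le C(3/4)^{p_j}(1+p_j)^{1/2}.\]
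The eigenvalue and the number of spherical harmonics of degree $p$ grow at most polynomially in $p$, so
\[\norm{\Lambda_{\gamma_0}-\Lambda_{\gamma_1}}_{\HH_r}\le\Big(\sum_{p_j+p_k\ge n}a_{jk}^2\Big)^{1/2}\le C(4/5)^n\le Ce^{-n/5}.\]
Take $n=\lceil10\log(1/\eps)\rceil$. The Gaussian laws $P^{\gamma_0}_\eps$ and $P^{\gamma_1}_\eps$ are then at total variation distance at most $\eps^{-1}\norm{\Lambda_{\gamma_0}-\Lambda_{\gamma_1}}_{\HH_r}\le C\eps$. For any $\tilde\gamma$ the two events $\{\norm{\tilde\gamma-\gamma_i}_\infty<A/2\}$ are disjoint, and so
\[\max_{i=0,1}P^{\gamma_i}_\eps\big(\norm{\tilde\gamma-\gamma_i}_\infty\ge A/2\big)\ge(1-C\eps)/2.\]
Since $A\asymp\log(1/\eps)^{(d-1)/2-\alpha}$, the theorem follows.\qed

\appendix
\section{The logarithmic stability estimate}\label{app}

We prove Lemma~\ref{lem:inverse}, with $\delta=\kappa(1-d/(2\beta))$ and $\kappa=2/(d+2)$. Neither the result nor the method is new. For $d\ge3$ we follow Alessandrini \cite{A88}, using the solutions of \cite{SU87} as constructed by H\"ahner \cite{H96}; see also \cite{S08}. For $d=2$ we use the solutions of Bukhgeim \cite{B08}, as in \cite{NS10}, and the $L^2$ stationary phase argument of \cite{BIY15}. Estimates akin to \eqref{eq:osc} appear in \cite{BIY15,AFR16}.

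\subsection{Reduction to the Schr\"odinger equation}

Call the two conductivities $\gamma_1,\gamma_2$, extend them by $1$ to $\RR^d$, and put
\[\mu=\norm{\Lambda_{\gamma_1}-\Lambda_{\gamma_2}}_*,\qquad\sigma_i=\sqrt{\gamma_i},\qquad q_i=\Delta\sigma_i/\sigma_i,\qquad q=q_1-q_2.\]
The $\sigma_i$ are bounded in $H^\beta(D)\subset C^2(\bar D)\cap H^3(D)$, so the $q_i$ are bounded in $L^\infty\cap H^1$. They are supported in $\bar D'$. Fix an open ball $\Omega\supset\bar D$ about the origin. If $U_i\in L^2(\Omega)$ solves $\Delta U_i=q_iU_i$ in $\Omega$, then $\norm{U_i}_{H^2(D)}\le C\norm{U_i}_{L^2(\Omega)}$ by interior regularity. Moreover $U_i/\sigma_i$ solves the conductivity equation for $\gamma_i$ and equals $U_i$ near $\partial D$, so $\Lambda_{\gamma_i}U_i=\partial_\nu U_i$. Green's formula gives
\begin{equation}\label{eq:aless}
\abs[\Big]{\int qU_1U_2}=\abs{\ip{(\Lambda_{\gamma_1}-\Lambda_{\gamma_2})U_1,U_2}}\le C\mu\norm{U_1}_{L^2(\Omega)}\norm{U_2}_{L^2(\Omega)}.
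\end{equation}
We shall deduce that for all $\tau$ larger than a constant,
\begin{equation}\label{eq:goal}
\norm{q}_{H^{-1}(\RR^d)}\le C\big(\tau^{-\kappa}+e^{C\tau}\mu\big).
\end{equation}
This implies the lemma. Indeed $\mu\le C\sqrt t$ by \eqref{eq:norms}, so taking for $\tau$ a small multiple of $\log(1/t)$ gives $\norm{q}_{H^{-1}}\le C\log(1/t)^{-\kappa}$. The function $w=\log(\sigma_1/\sigma_2)\in H^1_0(D)$ satisfies $\nabla\cdot(\sigma_1\sigma_2\nabla w)=\sigma_1\sigma_2q$. Testing against $w$ and using Poincar\'e's inequality, we find $\norm{\gamma_1-\gamma_2}_{L^2}\le C\norm{w}_{H^1}\le C\norm{q}_{H^{-1}}$. It remains to apply the interpolation inequality $\norm{f}_\infty\le C\norm{f}_{L^2}^{1-d/(2\beta)}\norm{f}_{H^\beta}^{d/(2\beta)}$ to $f=\gamma_1-\gamma_2$.

\subsection{Proof of (\ref{eq:goal}) in dimension at least three}

Let $\omega\in\CC^d$ satisfy $\omega\cdot\omega=0$ and $\abs{\operatorname{Re}\omega}=\tau$. Choose orthonormal coordinates in which $\omega=\tau(1,i,0,\dots,0)$, and let $L$ be the radius of $\Omega$. The functions $e^{ik\cdot x}$, $k\in(\pi/L)(\ZZ^d+(\tfrac12,0,\dots,0))$, form an orthogonal basis of $L^2((-L,L)^d)$. The operator $\Delta+2\omega\cdot\nabla$ multiplies $e^{ik\cdot x}$ by a number with imaginary part $2\tau k_1$, and $\abs{2\tau k_1}\ge\pi\tau/L$. It therefore has a right inverse $G$ on $L^2$ of norm at most $C/\tau$. For large $\tau$, a Neumann series solves $s_i=G(q_i(1+s_i))$. Then $U_i=e^{\omega\cdot x}(1+s_i)$ satisfies $\Delta U_i=q_iU_i$, and $\norm{s_i}_{L^2}\le C/\tau$.

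Given $\xi\in\RR^d$ with $\abs\xi\le\tau$, pick orthonormal vectors $e,e'$ perpendicular to $\xi$, and build $U_1,U_2$ from the two choices
\[\omega=-i\xi/2\pm\big(\tau e+i(\tau^2-\abs\xi^2/4)^{1/2}e'\big).\]
Then $U_1U_2=e^{-i\xi\cdot x}(1+s_1)(1+s_2)$, and \eqref{eq:aless} gives $\abs{\hat q(\xi)}\le C(\tau^{-1}+e^{C\tau}\mu)$. Using this for $\abs\xi\le\tau^\kappa$, and Plancherel's theorem for the remaining $\xi$, we obtain
\[\norm{q}_{H^{-1}}\le C\tau^{\kappa d/2}(\tau^{-1}+e^{C\tau}\mu)+C\tau^{-\kappa}.\]
As $\kappa d/2-1=-\kappa$, this is \eqref{eq:goal}.

\subsection{Proof of (\ref{eq:goal}) in dimension two}

Identify $\RR^2$ with $\CC$, so that $\Delta=4\partial\bar\partial$. Fix a disc $B\supset\bar\Omega$ and $\chi\in C_c^\infty(B)$ equal to $1$ on $\Omega$; norms and integrals are over $B$. For $z_0\in D$ put $\varphi=(z-z_0)^2$ and $E=e^{\tau(\varphi-\bar\varphi)}$, so that $\abs E=1$. We claim that, uniformly in $z_0$,
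\begin{equation}\label{eq:osc}
\abs[\Big]{\int\chi Efg}\le C\tau^{-3/4}\norm{f}_{H^1}\norm{g}_{H^1}.
\end{equation}
By conjugation the same then holds for $\bar E$. To prove it, translate $z_0$ to $0$ and set $F=\chi fg$. We have $E=(E+\bar z\,\partial E)/(1+2\tau\abs z^2)$, so an integration by parts gives
\[\abs[\Big]{\int EF}\le\int\frac{2\abs F+\abs z\abs{\partial F}}{1+2\tau\abs z^2}\le\tau^{-3/4}\int\big(2\abs z^{-3/2}\abs F+\abs z^{-1/2}\abs{\partial F}\big).\]
Now $\abs z^{-3/2}\in L^{5/4}$, $\abs z^{-1/2}\in L^3$ and $H^1\subset L^{10}\subset L^6$, and H\"older's inequality yields \eqref{eq:osc}.

Let $T$ and $\bar T$ be the Cauchy transforms on $B$, that is, convolution with $1/(\pi z)$ and $1/(\pi\bar z)$. They are right inverses of $\bar\partial$ and $\partial$, are bounded from $L^2$ to $H^1$, and are antisymmetric for the pairing $\int fg$. Define $Kf=\frac14T(\chi\bar E\,\bar T(Ef))$. In $\Omega$,
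\[\Delta\big(e^{\tau\varphi}(1+Kf)\big)=\partial\big(e^{\tau\bar\varphi}\,\bar T(Ef)\big)=e^{\tau\varphi}f,\]
while antisymmetry gives
\begin{equation}\label{eq:dual}
\int g\,Kf=-\frac14\int\chi\bar E\,(Tg)\,\bar T(Ef).
\end{equation}
By \eqref{eq:osc} and \eqref{eq:dual}, $K$ has norm at most $C\tau^{-3/4}$ on $L^2$. For large $\tau$ we can thus solve $s_1=K(q_1(1+s_1))$ with $\norm{s_1}_{L^2}\le C\tau^{-3/4}$, and $U_1=e^{\tau\varphi}(1+s_1)$ satisfies $\Delta U_1=q_1U_1$ in $\Omega$.

Since $\int g\,T(Eq)=-\int\chi Eq\,Tg$, \eqref{eq:osc} also gives $\norm{T(Eq)}_{L^2}\le C\tau^{-3/4}$, and likewise $\norm{\bar T(Eq_1)}_{L^2}\le C\tau^{-3/4}$. Hence, by \eqref{eq:dual} with $g=Eq$ and $f=q_1(1+s_1)$,
\[\abs[\Big]{\int Eqs_1}\le C\norm{T(Eq)}_{L^2}\big(\norm{\bar T(Eq_1)}_{L^2}+\norm{s_1}_{L^2}\big)\le C\tau^{-3/2}.\]
Interchanging $T$ and $\bar T$, we obtain in the same way a solution $U_2=e^{-\tau\bar\varphi}(1+s_2)$ for $q_2$, with the same bounds on $s_2$. As $U_1U_2=E(1+s_1)(1+s_2)$, inequality \eqref{eq:aless} gives
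\[\abs[\Big]{\frac{2\tau}\pi\int Eq}\le C\big(\tau^{-1/2}+e^{C\tau}\mu\big).\]
The left side is $\abs{(\psi*q)(z_0)}$, where $\psi(x)=(2\tau/\pi)e^{4i\tau x_1x_2}$ has Fourier transform $e^{-i\xi_1\xi_2/(4\tau)}$. This differs from $1$ by at most $\tau^{-1/2}\abs\xi$, so $\norm{q-\psi*q}_{L^2(\RR^2)}\le\tau^{-1/2}\norm{q}_{H^1}$. Taking $L^2$ norms in $z_0\in D$, we conclude that $\norm{q}_{L^2}\le C(\tau^{-1/2}+e^{C\tau}\mu)$. Since $\kappa=1/2$ when $d=2$, \eqref{eq:goal} follows.\qed

\end{document}
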